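\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
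\newcommand{\sD}{\mathscr D}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Qin}{\cQ_{\rm in}}
\newcommand{\Qout}{\cQ_{\rm out}}
\title[Arbitrary orders and values in the Fried conjecture]
{Arbitrary orders and values in the ordinary\newline Fried conjecture near hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a closed hyperbolic three-manifold with an embedded orientable totally
geodesic surface, and an acyclic unitary character that is trivial on this
surface. We prove that the twisted Ruelle zeta function takes every order and
every nonzero real leading coefficient at zero, for real analytic metrics
arbitrarily $C^2$-close to the hyperbolic one.
\end{abstract}
\maketitle

\section{The statement}
We show that Fried's torsion identity can fail in every possible way for one
fixed character. Let $(\Sigma,g)$ be a closed connected oriented
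three-manifold of negative curvature. A character
$\chi:\pi_1(\Sigma)\to U(1)$ is \emph{acyclic} if its flat line bundle has no
cohomology. The Ruelle zeta function is the product
\[
 Z_{g,\chi}(s)=\prod_\gamma\bigl(1-\chi(\gamma)e^{-s\ell_g(\gamma)}\bigr),
 \qquad \RE s\gg1,
\]
over primitive oriented closed geodesics. It continues meromorphically to
$\mathbb C$ \cite{GLP,DZ,DGRS}. Reversing $\gamma$ conjugates $\chi(\gamma)$,
so $Z_{g,\chi}$ is real on the real axis. Hence
\begin{equation}\label{germ}
 Z_{g,\chi}(s)=as^m+O(s^{m+1}),\qquad m\in\mathbb Z,\quad
 a\in\mathbb R\setminus\{0\}.
\end{equation}
For acyclic $\chi$, Fried's conjecture \cite[pp.~180--181]{Fried95} predicts
that $m=0$ and $|a|=T_\chi(\Sigma)^2$, where $T_\chi(\Sigma)$ is the
Ray--Singer torsion.

Fried \cite{Fried} proved this for hyperbolic metrics.
Dang--Guillarmou--Rivi\`ere--Shen \cite[Theorem~3]{DGRS} extended it to a
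$C^\infty$ neighborhood of each hyperbolic metric, the neighborhood depending
on $\chi$. Chaubet--Dang \cite{CD} showed that $a$ becomes a deformation
invariant once it is corrected by the torsion of the zero-resonance complex.
For the trivial character, Ceki\'c--Delarue--Dyatlov--Paternain \cite{CDDP}
found that $m$ depends on the metric; see Humbert--Tao \cite{HT} for generic
results.

Becker--Lawton \cite{BL} disproved the conjecture. They found real analytic
metrics tending to a hyperbolic one in $C^\infty$, and acyclic characters
tending to the trivial one, along which $|Z(0)|/T_\chi(\Sigma)^2\to0$. Their
characters must vary, and they leave open whether $m=0$ or $m=1$ in their
examples. We keep the character fixed and prescribe both $m$ and $a$.

\begin{theorem}\label{main}
Let $(\Sigma,g_0)$ be a closed connected oriented hyperbolic three-manifold
containing a closed connected embedded orientable totally geodesic surface
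$S$. Let $\chi$ be an acyclic unitary character that is trivial on
$\pi_1(S)$. For every $m\in\mathbb Z$ and every $a\in\mathbb R\setminus\{0\}$
there are real analytic negatively curved metrics $g_j\to g_0$ in $C^2$ such
that
\[
 Z_{g_j,\chi}(s)=as^m+O(s^{m+1})\qquad\text{for every }j.
\]
\end{theorem}

The hypotheses can be met with $S$ of any genus at least two. In the examples
of Appendix~\ref{app}, $\chi$ may be any nontrivial point of a circle of
characters through the trivial one. In particular it may have order two.

By \eqref{germ}, the theorem covers all conceivable pairs $(m,a)$. Zeros and
poles of all orders occur, and $|Z(0)|/T_\chi(\Sigma)^2$ takes every value in
$[0,\infty]$, with curvature pinched as closely to $-1$ as we wish. By
\cite[Theorem~3]{DGRS}, convergence in $C^2$ cannot be replaced by convergence
in $C^\infty$. Conversely, that theorem is false in the $C^2$ topology.

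We do not prove the same conclusion for every closed hyperbolic
three-manifold and every acyclic character. Our argument uses the surface $S$
in an essential way.

As in \cite{BL}, we make a resonance on one-forms cross zero, and we read off
the leading term only after all parameters are fixed. Our resonance has a
different origin. We change the metric at distance $r\ll1$ from $S$. The
geodesics that feel the change follow $S$ for a time of order $|\log r|$, and
the entropy of $S$ amplifies it. In the limit it acts as an operator of finite
rank, whose coefficient is a function of $s$ with an arbitrary Taylor
polynomial. This freedom lets us prescribe \eqref{germ}.

Section~\ref{sec:collar} constructs the metrics and locates their resonances
near zero. Section~\ref{sec:value} passes from resonances to the leading term
and proves the theorem. Appendix~\ref{app} contains the examples and the
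operator estimates.

\section{The collar and the crossing}\label{sec:collar}
We fix $\Sigma,g_0,S,\chi$ as in Theorem~\ref{main} and omit $\chi$ from the
notation. Let $M$ be the bundle of rays in $T^*\Sigma$. A metric, or any
fiberwise star-shaped hypersurface in $T^*\Sigma$, gives a contact form
$\alpha$ on $M$ with Reeb field $X$. A form is \emph{horizontal} if $\iota_X$
annihilates it. Restriction to $\ker\alpha$ identifies the horizontal forms of
different flows. Let $L$ be the twisted Lie derivative along $X$ on horizontal
$k$-forms, $0\le k\le4$, and put $R(s)=(L+s)^{-1}$. For an Anosov flow, the
resonances are the poles of the continuation of $R(s)$, and the multiplicity
of a resonance is the rank of the residue. We use four known facts.

\begin{enumerate}
\item[(R1)] For each negatively curved $g$ there are entire functions $\sD_k$,
real on $\mathbb R$, whose zeros are the degree-$k$ resonances with
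multiplicity, and $Z_g=\sD_0^2\sD_2/\sD_1^2$ \cite{DZ},
\cite[Theorem~4]{DG}. They depend continuously on $g\in C^\infty$, locally
uniformly in $s$ \cite[Section~6]{DGRS}.
\item[(R2)] Zero is not a resonance of $g_0$ \cite[Theorem~3]{DGRS}. Put
$Z_0=Z_{g_0}(0)$. If $g$ is joined to $g_0$ by a smooth path of negatively
curved metrics and has no resonance at zero, then $Z_g(0)=Z_0$
\cite[Theorem~9 and (6.8)]{CD}.
\item[(R3)] For large $N$ there are Sobolev spaces $\cH^j$, $j=-1,0,1$, of
variable order $N\mathfrak m+j$. Here $|\mathfrak m|\le1$, with
$\mathfrak m=-1$ near $E_u^*$ and $\mathfrak m=1$ near $E_s^*$, the
annihilators of the weak unstable and weak stable bundles of $g_0$. For all
flows $C^\infty$-close to that of $g_0$, $R(s)$ is meromorphic on $\cH^j$ for
$\RE s>-1$. It is uniformly bounded on each compact set free of resonances of
$g_0$, with closeness depending on that set \cite{FS,Bon},
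\cite[Appendix~B]{CD}.
\item[(R4)] A resonant or coresonant state that vanishes on a nonempty open
set is zero. This is \cite[Theorem~1]{Weich}, whose proof uses only the
invariance of the support and the wavefront condition, and so applies to
bundles. See also \cite[Corollary~1.5]{LP}.
\end{enumerate}
We fix $N$ large enough for Appendix~\ref{app}. We also fix a bounded
connected open set $\Omega_0$ whose closure contains no resonance of $g_0$. It
is the union of a small disk about zero and a subset of $\{\RE s>0\}$
containing a large real number $s_1$.

\medskip\paragraph{Passages through the collar.}
Let $y$ be the hyperbolic sine of the signed distance to $S$. Choose $y_0$ so
that $\{|y|\le2y_0\}$ is an embedded product, and trivialize the flat bundle
there. We consider the metrics
\begin{equation}\label{warped}
 g_q=(1+y^2)\bigl(q(y)^2dy^2+g_S\bigr),
\end{equation}
where $q-q_0$ is supported in $|y|<y_0$ and $q_0=(1+y^2)^{-1}$ gives $g_0$.
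Write a covector as $\eta\,dy+cz$, with $z\in S^*S$ and $c\ge0$, and put
$E=c^2-1$. Unit covectors satisfy $\eta^2=q^2(y^2-E)$, and $c$ is conserved.

Let $\varphi_t$, $X_S$ and $\alpha_S$ be the geodesic flow, its generator and
the contact form on $S^*S$. A geodesic entering the collar $|y|\le y_0$ at
$(c,z)$ leaves it at $\Phi(c,z)=(c,\varphi_\tau z)$ after a time $\ell$. It
leaves on the same side if $E>0$ and on the other side if $E<0$. In terms of
the action $I(c)=\int|\eta|\,|dy|$ of the passage,
\begin{equation}\label{action}
 \tau=-I'(c),\qquad \ell=I+c\tau.
\end{equation}

Let $\Qin$ and $\Qout$ be the sets of inward and outward unit covectors with
$|y|=y_0$ and $|E|<E_0=y_0^2/2$. Each has two components, indexed by
$\sigma=\sgn y$. On each component $\alpha$ restricts to $c\alpha_S$, and we
put $\omega=d(c\alpha_S)$. The passage defines the scattering operator
$\cS=e^{-s\ell}\Phi_*$ from forms on $\Qin$ to forms on $\Qout$. For
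$\RE s\gg1$, let $\cR(s)$ be the sum of the analogous twisted operators over
all orbit segments from $\Qout$ to $\Qin$. These segments may visit the collar
on the way.

To continue $\cR$, take short flow boxes $0<t<t_0$ after $\Qout$ and
$-t_0<t<0$ before $\Qin$, and a function $0\le\beta\in C_c^\infty(0,t_0)$ of
integral one. Put $\mathsf Eu=\beta(t)u$ and
$\mathsf E'u=\int\beta(-t)u(t)\,dt$. Then
\begin{equation}\label{section}
 \cR(s)=\Bigl(\int\beta(t)e^{st}\,dt\Bigr)^{-2}\mathsf E'R(s)\mathsf E,
\end{equation}
and the integral has no zero on $\overline{\Omega_0}$ if $t_0$ is small. We
write $\cH^j_\cQ$ for the completion of the smooth forms on $\Qout$ supported
in $|E|<E_0/2$, in the norm $\|\mathsf Eu\|_{\cH^j}$.

Let $\Lambda$ be contraction with the Poisson bivector of $\omega$, so that
$[\Lambda,\omega\wedge]=2-k$ on $k$-forms. We set
\[
 D=d+sc\alpha_S\wedge,\qquad D^\dagger=[\Lambda,D].
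\]
At $s=0$, $D^\dagger$ is the Koszul--Brylinski differential \cite{Br}. We have
$D^2=s\omega\wedge$, and hence $\{D,D^\dagger\}=s(2-k)$. A Poincar\'e map with
transit time $\ell$ pulls $c\alpha_S$ back to $c\alpha_S+d\ell$. Therefore
$\cS$ and $\cR$ commute with $\omega\wedge$, $\Lambda$, $D$ and $D^\dagger$.

Suppose that the action is changed to $I-\theta h$, where $h=h(c)$ is
supported away from $E=0$. Put $Y=h'X_S$. By \eqref{action},
\[
 \partial_\theta\cS=-\bigl(\mathcal L_Y+s(ch'-h)\bigr)\cS
 =\bigl(sh-\{D,\iota_Y\}\bigr)\cS .
\]
Since $\iota_Y\omega=-dh$, we have
$\iota_Y=[\Lambda,dh\wedge]=[D^\dagger,h]$. Thus
\begin{equation}\label{variation}
 \partial_\theta\cS=\cV(h\cS),\qquad\text{where}\quad
 \cV(P)=sP-\{D,[D^\dagger,P]\}.
\end{equation}

\medskip\paragraph{The finite-rank model.}
Fix an even $\psi\in C_c^\infty(-y_0,y_0)$ equal to one near zero. For small
$\eps\ge0$ we put
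\[
 q_\eps=q_0+\eps\psi,\qquad \kappa_0=q_\eps(0)=1+\eps,\qquad
 \kappa=\kappa(s)=\kappa_0(1-s).
\]
Let $\cR_\eps$ be the operator \eqref{section} of $g_{q_\eps}$. By (R3) it is
holomorphic on $\Omega_0$. Expanding $q_\eps$ in powers of $y^2$ near zero
gives $I=I_1(E)E\log|E|+I_2(E)$, with $I_1,I_2$ smooth across $E=0$ and
$I_1(0)=\kappa_0/2$. Hence, with the same constants for all passages,
\begin{equation}\label{logs}
 \tau=-\kappa_0\log|E|+\tau_0+O(|E|^{1/2}),\qquad
 \ell=-\kappa_0\log|E|+\ell_0+O(|E|^{1/2}).
\end{equation}
The errors keep their size under all powers of $E\partial_E$.

Let $\alpha_S,\vartheta_+,\vartheta_-$ be the standard coframe on $S^*S$, with
$\varphi_t^*\vartheta_\pm=e^{\pm t}\vartheta_\pm$ and
$d\vartheta_\pm=\pm\alpha_S\wedge\vartheta_\pm$. We normalize it so that
$z\mapsto-z$ exchanges $\vartheta_+$ and $\vartheta_-$. On the component
$\sigma$ of $\Qout$ we define the currents
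\[
 f_\sigma=\delta(c-1)\vartheta_-,\qquad e_\sigma=dc\wedge f_\sigma .
\]
For a form $u$ on $\Qin$, let $f_\sigma^*(u)$ and $e_\sigma^*(u)$ be the means
of its coefficients of $\vartheta_-$ and of $\alpha_S\wedge\vartheta_-$ over
the set $c=1$ in the component $\sigma$. Up to constants, these are the
pairings with $\delta(c-1)\omega\wedge\vartheta_+$ and
$\delta(c-1)dc\wedge\vartheta_+$. The four currents are conormal to $E=0$.
This hypersurface is a union of unstable leaves in $\Qout$ and of stable
leaves in $\Qin$. So by (R3) the $2\times2$ matrices
\[
 A(s)=(1-s)^2\bigl(f_\sigma^*\cR_\eps f_{\sigma'}\bigr),\qquad
 B(s)=\bigl(e_\sigma^*\cR_\eps e_{\sigma'}\bigr)
\]
are defined. For $\RE s\gg1$ their entries are absolutely convergent integrals
over orbit segments, bounded for $B$ in a right half-plane. Reversing the
segments shows that $A(s)$ and $B(s)$ are Hermitian for real $s$.

\begin{lemma}\label{model}
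Let $v$ be a $2\times2$ matrix. Let
$P=\sum v_{\sigma\sigma'}e_\sigma\otimes e_{\sigma'}^*$ on two-forms and $P=0$
in the other degrees, and put $K^\infty=\cV(P)\cR_\eps$. For $s\ne1$:
\begin{enumerate}
\item In degree zero, $K^\infty=0$.
\item In degree one, $K^\infty$ has range in the span of the $f_\sigma$, and
its matrix there is $vA$.
\item In degree two, $K^\infty$ has range in the span of the $e_\sigma$ and
$Df_\sigma$. Its matrix is $vA$ on the span of the $Df_\sigma$, and $v(A+sB)$
on the quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
The structure equations give
\begin{equation}\label{structure}
 \omega\wedge e_\sigma=0,\qquad De_\sigma=(1-s)\omega\wedge f_\sigma,\qquad
 e_\sigma^*D=-(1-s)f_\sigma^*.
\end{equation}
Put $\Delta=DD^\dagger$. Then $D^\dagger e_\sigma=(1-s)f_\sigma$, and
$A=-(e_\sigma^*\cR_\eps\Delta e_{\sigma'})$. Applying $D$ to the middle
identity in \eqref{structure} gives $\omega\wedge Df_\sigma=0$. Hence
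$D^\dagger f_\sigma=0$ and $D^\dagger Df_\sigma=sf_\sigma$, so
$\Delta^2e_\sigma=s\Delta e_\sigma$.

By \eqref{variation}, $\cV(P)$ vanishes in degree zero and equals
$-D^\dagger PD$ in degree one. In degree two we have $D^\dagger D=-\Delta$, so
it equals $sP-\Delta P-P\Delta$. Since $\cR_\eps$ commutes with $D$ and
$D^\dagger$,
\begin{gather*}
 K^\infty D^\dagger e_\sigma=-D^\dagger P\cR_\eps\Delta e_\sigma,\qquad
 K^\infty\Delta e_\sigma=-\Delta P\cR_\eps\Delta e_\sigma,\\
 K^\infty e_\sigma=P\cR_\eps(s-\Delta)e_\sigma-\Delta P\cR_\eps e_\sigma .
\end{gather*}
These are the stated matrices.
\end{proof}

The matrices $v$ that we can realize are multiples of
\begin{equation}\label{Vw}
 V_w(s)=\begin{pmatrix}w_+&w_\times\\ w_\times&w_-\end{pmatrix},\qquad
 w_\times=-\frac{w_++w_-}{2\cos\pi\kappa(s)},\qquad
 w=(w_+,w_-)\in\mathbb R^2 .
\end{equation}

\begin{lemma}\label{nondeg}
For each sufficiently small $\eps>0$ there is $w\in\mathbb R^2$ with the
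following properties. One eigenvalue of $V_w(0)A(0)$ is $1$, and the other has
modulus less than $1/4$. The eigenvalues $\mu_1(s)$ of $V_wA$ and $\mu_2(s)$
of $V_w(A+sB)$ that equal $1$ at $s=0$ are real for real $s$, and
$\mu_1\not\equiv\mu_2$.
\end{lemma}
\begin{proof}
We use the indices ${\rm e},{\rm o}$ for the even and odd vectors
$(1,\pm1)/\sqrt2$.

\emph{Step 1: the matrix $A$ near zero.}
Put $y_\pm=y\pm\eta/q_\eps$. Then $E=y_+y_-$, and the geodesic field is
\[
 X=(1+y^2)^{-1}\bigl(cX_S+q_\eps^{-1}(y_+\partial_{y_+}-y_-\partial_{y_-})\bigr).
\]
Let $s_*=\eps/\kappa_0$. The horizontal current
$u=p(y_+)\delta(y_-)\vartheta_-$ solves $(L+s_*)u=0$ in $|y|<2y_0$ provided
that
\[
 y_+p'+\bigl(1-q_\eps+s_*(1+y^2)q_\eps\bigr)p=0,\qquad y=y_+/2.
\]
The bracket is even and vanishes at $y=0$. So there is a smooth positive even
solution with $p(0)=1$. The restriction of $u$ to $\Qout$ is then a positive
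multiple of $f_++f_-$. Cutting $u$ off across the outgoing flow box gives
$u_1\in\cH^0$ such that $(L+s_*)u_1$ is a nonzero multiple of
$\mathsf E(f_++f_-)$.

Reversing time and wedging with $d\alpha$ gives a dual current $u_1^*$, for
which $(-L+s_*)u_1^*$ is a nonzero multiple of the functional
$(f_+^*+f_-^*)\mathsf E'$. The pairing
$\langle u_1,u_1^*\rangle=\int_M\alpha\wedge u_1\wedge u_1^*$ is a nonzero
multiple of the volume of $S^*S$, since the supports meet transversally along
$y=\eta=0$. Moreover, $u_1$ vanishes on the incoming box. We have
\[
 R(s)(L+s_*)u_1=u_1-(s-s_*)R(s)u_1,
\]
and the same identity for the transpose. Using both gives
\[
 \bigl\langle R(s)(L+s_*)u_1,(-L+s_*)u_1^*\bigr\rangle
 =-(s-s_*)\langle u_1,u_1^*\rangle+(s-s_*)^2\langle R(s)u_1,u_1^*\rangle .
\]
By (R2) and (R3), $R(s)$ is bounded uniformly for small $s$ and $\eps$. So
there is a real constant $\gamma\ne0$ such that
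\begin{equation}\label{Aentries}
 A_{\rm ee}=(s-s_*)\bigl(\gamma+O(|s|+\eps)\bigr),\qquad
 A_{\rm eo},A_{\rm oe}=O(|s-s_*|),\qquad A_{\rm oo}=O(1).
\end{equation}

\emph{Step 2: $B_{\rm ee}\not\equiv0$.}
First let $\eps=0$. The segments contributing to $A$ and $B$ lift to geodesics
of $\mathbb H^3$ that begin on the boundary circle of one lift of $S$ and end
on that of another. Each oriented common perpendicular of $S$ thus contributes
an integral over a product of two circles. Up to isometry, a pair of disjoint
planes is determined by its distance $d$. An isometry changes $\vartheta_\pm$
only by signs, and these affect $A_{\rm ee}$ and $B_{\rm ee}$ in the same way.
Hence, for $\RE s\gg1$,
\[
 A_{\rm ee}(s)=\sum_dn(d)A_d(s),\qquad B_{\rm ee}(s)=\sum_dn(d)B_d(s),
\]
where $n(d)$ is a signed sum of values of $\chi$, the same in both series.

On the product of the two circles, $\vartheta_-$ and $\vartheta_+$ are nowhere
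vanishing multiples of the two angular differentials. So we may take $B_d(s)$
to be the integral of $e^{-s\ell_d}$ against a positive smooth density, where
$\ell_d$ is the length between the two collars. If the endpoints differ by an
angle $\phi$ about the common perpendicular, the hyperboloid model gives
\[
 e^{\ell_d}=\frac{\sinh^2d}{2y_0^2(\cosh d-\cos\phi)},\qquad
 \min_\phi e^{\ell_d}=\frac{\cosh d-1}{2y_0^2}.
\]
This minimum increases strictly with $d$. By \eqref{Aentries},
$A_{\rm ee}\not\equiv0$, so some $n(d)$ is nonzero. The least such $d$
dominates $B_{\rm ee}(s)$ as $s\to+\infty$. Thus $B_{\rm ee}\not\equiv0$ for
$\eps=0$. By (R3) and the resolvent identity, this persists for small $\eps$.

\emph{Step 3: the choice of $w$.}
For $w=(1,1)$, the matrix $V_w$ is diagonal in the even and odd basis, with
entries $1\mp1/\cos\pi\kappa$. At $s=0$ they are $2+O(\eps^2)$ and
$O(\eps^2)$. By \eqref{Aentries}, $V_w(0)A(0)$ has trace
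$-2\gamma\eps+O(\eps^2)$ and determinant $O(\eps^3)$. Its eigenvalues are
therefore $-2\gamma\eps+O(\eps^2)$ and $O(\eps^2)$.

Fix a small $\eps>0$. For $w$ near $(1,1)$, the dominant eigenvalues
$\mu_i(s,w)$ are simple. They are real for real $s$, because $A$ and $B$ are
Hermitian. Dividing $w$ by $\mu_1(0,w)$ gives all the stated properties except
possibly the last.

Suppose that $\mu_1\equiv\mu_2$ for all these $w$, and fix a small real
$s\ne0$. The two real polynomials in $w$
\[
 \det(1-V_wH)=1-\tr(V_wH)+\det V_w\det H,\qquad H=A\ \text{ or }\ H=A+sB,
\]
then vanish on a common arc. Since $0<\cos^2\pi\kappa<1$, the quadratic form
$\det V_w$ is definite. So each polynomial is affine or defines an ellipse.
Both are thus irreducible with constant term one, and they coincide.
Consequently $\tr(V_wB)=0$. Taking $w=(1,1)$ and continuing in $s$, we obtain
\[
 (\cos\pi\kappa-1)B_{\rm ee}+(\cos\pi\kappa+1)B_{\rm oo}=0 .
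\]
So $B_{\rm ee}$ vanishes at all large $s$ for which $\kappa(s)$ is an odd
integer. A bounded holomorphic function on a half-plane that vanishes on such
an arithmetic progression is zero. This contradicts Step~2.
\end{proof}

\paragraph{The perturbed metrics.}
We fix $\eps$ and $w$ as in Lemma~\ref{nondeg}. We also fix an integer
$J\ge1$, and a closed ball $\cB$ of real polynomials $x(s)$ of degree less
than $J$ on which $|x(0)-1|\le1/8$. Next we choose a large integer $n_0$.
Finally we let $r\to0$ and write $T=|\log r|$. Constants may depend on
everything chosen before $r$.

For a real function $\phi\in C_c^\infty(1,2)$, we put
\begin{equation}\label{xr}
 x_r(s)=-2\kappa_0e^{\tau_0-s\ell_0}\,\mathrm B(-\kappa,\tfrac32)\,
 r^{2\kappa_0s}\int\phi(t)t^{1-2\kappa}\,dt,
\end{equation}
where $\mathrm B$ is the beta function. The factor before the integral is
holomorphic and nonzero at $s=0$. The functions $t^n$, $n\in\mathbb Z$, and
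$t^{-1-2\eps}\log^nt$, $n\ge0$, are linearly independent on $(1,2)$. So we can
choose $\phi$ in a fixed finite-dimensional space, linear in $x$ and of norm
$O(T^J)$, such that
\begin{equation}\label{moments}
 \int\phi(t)t^n\,dt=0\quad(n\in\mathbb Z,\ |n|\le2n_0),\qquad
 x_r(s)=x(s)+O(s^J).
\end{equation}
Since $x_r=O(T^J)$ on $|s|\le1/T$, we have $x_r=x+O(T^{-J})$ on
$|s|\le T^{-3}$. Let $g_x$ be the metric \eqref{warped} with
\[
 q(y)=q_\eps(y)+r^{2\eps}w_{\sgn y}\,\phi(|y|/r).
\]
For small $r$ it is isometric to a metric within $O(\eps)$ of $g_0$ in $C^2$.
It is also joined to $g_0$ through negatively curved metrics. Both facts are
checked in Appendix~\ref{app}.

The action is linear in $q$. It therefore changes by
\begin{equation}\label{Iphi}
 I_\phi=W\,r^{2\kappa_0}\cI(E/r^2),\qquad
 \cI(E)=\int\phi(t)(t^2-E)_+^{1/2}\,dt .
\end{equation}
Here $W=2w_\sigma$ for passages that return to the side $\sigma$, and
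$W=w_++w_-$ for those that cross. The function $\cI$ is smooth and vanishes
for $E\ge4$. Expanding at $0$ and at $-\infty$ and using \eqref{moments} gives
\begin{equation}\label{Ibound}
 |(E\partial_E)^n\cI(E)|\le C_nT^J\min(|E|,|E|^{-1})^{n_0}.
\end{equation}

We move the tail of $I_\phi$ into a reference flow. Let $\psi_0$ be smooth,
equal to one on $[-1,\infty)$ and supported in $(-2,\infty)$. Let
$\psi_1\in C_c^\infty(y_0/2,y_0)$ have integral one. Where $E\le-r$, we
replace the cosphere bundle of $g_{q_\eps}$ by the hypersurface
\[
 |\eta|=q_\eps\sqrt{y^2-E}+\psi_1(y)\bigl(1-\psi_0(E/r)\bigr)I_\phi(E).
\]
Its Reeb flow is the \emph{reference flow}. It is reversible, and
\eqref{action} holds for it. By \eqref{Ibound}, it is $O(r)$-close to the flow
of $g_{q_\eps}$ in any prescribed $C^k$ norm once $n_0$ is large, and its
$x$-derivative is $O(r)$ in that norm. So (R3) applies to it. The action of
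$g_x$ is the reference action minus
\[
 h=-\psi_0(E/r)I_\phi,
\]
and $h$ is supported in $|E|\le2r$. We define the Birman--Schwinger operator
\[
 K=\cA\,\cR_\rf,\qquad \cA=\cS_{g_x}-\cS_\rf .
\]
The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{reduction}
There is $b>0$ such that the following holds for small $r$, uniformly in
$x\in\cB$. Put $\Omega=\Omega_0\cap\{\RE s>-1/T\}$.
\begin{enumerate}
\item[(a)] The family $K(s)$ is holomorphic on $\Omega$ and bounded on
$\cH^j_\cQ$ for $j=0,1$. In operator norm, $K=K^\infty+O(r^b)$, where
$K^\infty$ is the operator of Lemma~\ref{model} for a matrix
$v(s)=O(T^Jr^{\RE s})$. For $|s|\le T^{-3}$ we may take $v=x_rV_w$. As a map
$\cH^1_\cQ\to\cH^0_\cQ$, the error $K-K^\infty$ is Lipschitz in $x$ with
constant $O(r^b)$.
\item[(b)] In each degree, the resonances of $g_x$ in $\Omega$ are the points
where $1-K(s)$ is not invertible. Their multiplicities are the
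Gohberg--Sigal multiplicities of $1-K(s)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{crossing}
For small $r$ there are continuous functions $\lambda_1(s,x)$ and
$\lambda_2(s,x)$ on $\{|s|<T^{-3}\}\times\cB$, holomorphic in $s$ and real for
real $s$, with the following properties.
\begin{enumerate}
\item In this disk, $\sD_0$ has no zeros for the metric $g_x$. The functions
$\sD_1$ and $\sD_2$ have the same zeros as $1-\lambda_1$ and
$(1-\lambda_1)(1-\lambda_2)$, respectively, with multiplicity.
\item We have $\lambda_i=x_r\mu_i+O(r^b)$.
\item We have $\lambda_1(0,x)=\lambda_2(0,x)$. This number differs from $1$
for a dense set of $x\in\cB$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{model} and~\ref{nondeg}, $K^\infty$ ranges in a compact set of
finite-rank operators with no spectrum on the circle $|\lambda-1|=1/2$. Inside
this circle it has no eigenvalue in degree zero, the eigenvalue $x_r\mu_1$ in
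degree one, and the eigenvalues $x_r\mu_1,x_r\mu_2$ in degree two.

Let $\cE_k$ be the degree-$k$ spectral subspace of $K$ for this circle. By
Proposition~\ref{reduction}(a), the spectral projectors are $O(r^b)$-close to
those of $K^\infty$. Thus $\cE_0,\cE_1,\cE_2$ have dimensions $0,1,2$. Since
$\cH^1_\cQ\subset\cH^0_\cQ$ and the dimensions agree, these subspaces are the
same for $j=0$ and $j=1$. By continuation from large $\RE s$, $K$ commutes
with $\omega\wedge$ and with $D:\cH^1_\cQ\to\cH^0_\cQ$. Hence
$\cE_3=\omega\wedge\cE_1$ and $D\cE_k\subset\cE_{k+1}$. We define
\[
 \lambda_1=\tr K|_{\cE_1},\qquad \lambda_2=\tr K|_{\cE_2}-\lambda_1 .
\]
This gives (2). The projectors have constant rank and are continuous in $x$ as
maps $\cH^1_\cQ\to\cH^0_\cQ$, so the $\lambda_i$ are continuous.

The currents $Df_\sigma$ are linearly independent. So $D$ is nonzero on the
limit of $\cE_1$, and hence on $\cE_1$. It follows that the eigenvalues of $K$
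on $\cE_2$ are $\lambda_1$ and $\lambda_2$. The Gohberg--Sigal multiplicity of
$1-K$ is the order of $\det(1-K|_{\cE_k})$ \cite{GS}. Now
Proposition~\ref{reduction}(b) gives (1).

Let $s=0$, so that $D^2=0$. By Lemma~\ref{model}, the limit of $\cE_2$ is not
contained in the span of the $Df_\sigma$. By \eqref{structure}, $D$ is nonzero
on it. Thus $D$ induces an isomorphism $\cE_2/D\cE_1\to\cE_3$. The eigenvalues
of $K$ on these two lines are $\lambda_2$ and $\lambda_1$, so they are equal.

For density, let $u_x\in\cH^1_\cQ$ and $u^*_{x'}\in(\cH^0_\cQ)^*$ be right and
left eigenvectors in degree one at $s=0$. Then
\[
 \bigl(\lambda_1(0,x)-\lambda_1(0,x')\bigr)\langle u_x,u_{x'}^*\rangle
 =\bigl\langle(K_x-K_{x'})u_x,u_{x'}^*\bigr\rangle .
\]
At $s=0$, $K^\infty$ is $x(0)$ times a fixed operator. The Lipschitz bound
therefore gives
\[
 \lambda_1(0,x)-\lambda_1(0,x')=x(0)-x'(0)+O(r^b|x-x'|).
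\]
So $\lambda_1(0,\cdot)$ is not constant on any open set. This proves (3).

Finally, let $s$ be real. The eigenvalues of $K$ in $|\lambda|>1/2$ are the
poles of the functions
\[
 \langle\cR_\rf(\lambda-K)^{-1}u,u'\rangle
 =\sum_{n\ge0}\lambda^{-n-1}\langle\cR_\rf(\cA\cR_\rf)^nu,u'\rangle,
\]
with $u,u'$ smooth and the series convergent for large $|\lambda|$. Each
coefficient is the continuation of a sum over orbit segments. Reversing the
segments conjugates $\chi$, exchanges the roles of $u$ and $u'$, and replaces
the degree $k$ by $4-k$. Since $\cE_3=\omega\wedge\cE_1$, the sets
$\{\lambda_1\}$ and $\{\lambda_1,\lambda_2\}$ are invariant under conjugation.
Hence both numbers are real.
\end{proof}

\section{The leading term at zero}\label{sec:value}
The first lemma extends the divisibility argument of
\cite[Proposition~2.3]{BL} to arbitrary metrics. We need it for the real
analytic approximations, which are no longer of the form \eqref{warped}.

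\begin{lemma}\label{divide}
For every negatively curved metric on $\Sigma$, the quotient $\sD_2/\sD_1$ is
entire.
\end{lemma}
\begin{proof}
The horizontal differential $D_M=d-\alpha\wedge L$ commutes with $L$ and
satisfies $D_M^2=-d\alpha\wedge L$. It suffices to show that it is injective
on each space of generalized resonant one-forms. Suppose that $D_Mu=0$.
Wedging with $d\alpha$ is injective on horizontal one-forms, so $Lu=0$ and
$du=0$. If the resonance is not zero, then $u=0$. If it is zero, acyclicity
and \cite[Theorem~2.1]{DR} give $u=du_0$ for a generalized resonant function
$u_0$ at zero. By \cite[Lemma~7.4]{DGRS}, $u_0=0$.
\end{proof}

We set
\begin{equation}\label{FF}
 \mathscr F_1=\sD_1,\qquad \mathscr F_2=\frac{\sD_0^2\sD_2}{Z_0\sD_1},
 \qquad\text{so that}\quad Z_g=Z_0\frac{\mathscr F_2}{\mathscr F_1}.
\end{equation}
Both functions are entire and real on $\mathbb R$. By (R1) and the maximum
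principle, they are continuous in $g\in C^\infty$.

\begin{lemma}\label{units}
For the metrics $g_x$ we have $\mathscr F_i=U_i\,(1-\lambda_i)$ on
$|s|<T^{-3}$. The functions $U_i(s,x)$ are continuous, holomorphic in $s$,
real for real $s$, and nowhere zero. Moreover,
\[
 U_1(0,x)=U_2(0,x)\qquad\text{for all }x\in\cB .
\]
\end{lemma}
\begin{proof}
The factorization is Proposition~\ref{crossing}(1), and continuity follows
from the maximum principle. If $\lambda_1(0,x)\ne1$, then $g_x$ has no
resonance at zero in degrees $0,1,2$. Wedging with $d\alpha$ gives the same in
degrees $3,4$. By (R2), $Z_{g_x}(0)=Z_0$. Since
$\lambda_1(0,x)=\lambda_2(0,x)$, this says that $U_1(0,x)=U_2(0,x)$. Such $x$
are dense in $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $(m,a)=(0,Z_0)$, take $g_j=g_0$. Otherwise put $m_\pm=\max(\pm m,0)$ and
\[
 F_1=(a/Z_0)s^{m_+},\qquad F_2=s^{m_-}.
\]
Then $F_1(0)\ne F_2(0)$. Fix a small $\eps>0$ and $w$ as in
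Lemma~\ref{nondeg}. The function $\nu=\mu_2/\mu_1-1$ vanishes at zero to a
finite order $n\ge1$. We take $J=n+|m|+1$.

For a real polynomial $x$ of degree less than $J$, put $H_i=1-x\mu_i$. Then
$H_2=(1+\nu)H_1-\nu$, so
\begin{equation}\label{affine}
 F_2H_2-F_1H_1=\bigl(F_2(1+\nu)-F_1\bigr)H_1-F_2\nu .
\end{equation}
The bracket does not vanish at zero. Let $\Theta(x)\in\mathbb R^J$ list the
first $J$ Taylor coefficients of \eqref{affine}. Then $\Theta$ is an affine
isomorphism. At its zero $x_*$, the function $H_1$ has order exactly $n+m_-$,
which lies between $1$ and $J-1$. In particular $x_*(0)=1$. We choose the ball
$\cB$ centered at $x_*$, so small that $|x(0)-1|\le1/8$ on it and the
coefficient of $s^{n+m_-}$ in $H_1$ does not vanish on it.

By \eqref{moments}, Proposition~\ref{crossing}(2) and Cauchy's estimates, the
first $J$ Taylor coefficients of $1-\lambda_i$ differ from those of $H_i$ by
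$O(T^{3J}r^b)$. This tends to zero uniformly on $\cB$. We fix a sufficiently
small $r$.

Replace each $g_x$ by the isometric metric of Appendix~\ref{app} that is
$O(\eps)$-close to $g_0$ in $C^2$. Truncate its expansion in eigensections of
$\nabla^*\nabla$ on symmetric two-tensors, taken with respect to $g_0$. This
gives real analytic metrics $\tilde g_x$, continuous in $x$. As the truncation
level grows, they converge in $C^\infty$, uniformly on $\cB$. Put
\[
 \tilde H_i(s,x)=\frac{\mathscr F_i(s;\tilde g_x)}{U_i(s,x)} .
\]
These functions are continuous in $x$ and real for real $s$. They tend to
$1-\lambda_i$ as the truncation level grows. So we can make their first $J$
Taylor coefficients as close to those of $H_i$ as we wish, uniformly on $\cB$.

The first $J$ coefficients of $F_2\tilde H_2-F_1\tilde H_1$ then form a
continuous map $\cB\to\mathbb R^J$ that is uniformly close to $\Theta$. By
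Brouwer's theorem it vanishes at some $x\in\cB$. At this point $\tilde H_1$
has order at most $n+m_-$. Hence
\[
 \frac{\tilde H_2}{\tilde H_1}=\frac{F_1}{F_2}+O\bigl(s^{J-n-2m_-}\bigr)
 =\frac a{Z_0}s^m+O(s^{m+1}).
\]
Now \eqref{FF} and Lemma~\ref{units} give
\[
 Z_{\tilde g_x}(s)=Z_0\,\frac{U_2(s,x)}{U_1(s,x)}\,
 \frac{\tilde H_2(s,x)}{\tilde H_1(s,x)}=as^m+O(s^{m+1}).
\]
The metric $\tilde g_x$ is real analytic and $O(\eps)$-close to $g_0$ in
$C^2$. Letting $\eps\to0$ gives the sequence $g_j$.
\end{proof}

\appendix
\section{Geometric and spectral inputs}\label{app}

\paragraph{The examples.}
Let $F$ be a closed oriented surface of genus at least two. By Myers
\cite{Myers}, $F\times[0,1]$ is homology cobordant, relative to its boundary,
to a compact oriented manifold $\Sigma'$ that is irreducible,
boundary-irreducible, atoroidal and anannular. By Thurston \cite{Thurston},
$\Sigma'$ has a hyperbolic metric with totally geodesic boundary. Each of its
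two boundary components includes as a homology equivalence.

Let $\Sigma$ be the double of $\Sigma'$, and let $S$ be one of the two
boundary components. Cutting $\Sigma$ along $S$ leaves two copies of $\Sigma'$
glued along the other component. The two inclusions $i_\pm$ of $S$ into this
manifold induce isomorphisms on homology. They induce the same map, because
the reflection fixes the middle surface, which carries all the homology.

The character $\chi_\theta(\gamma)=e^{i\theta\,\gamma\cdot S}$ is trivial on
$\pi_1(S)$. The Mayer--Vietoris sequence computes its homology from the maps
$i_+-e^{i\theta}i_-$. So $\chi_\theta$ is acyclic whenever $e^{i\theta}\ne1$.

\medskip\paragraph{The metrics.}
Suppose that $|q-q_0|+|y(q-q_0)'|\le\delta$, with $\delta$ small. Put
$\rho=\sqrt{1+y^2}$ and $t=\int_0^y\rho q\,dy$. Then $g_q=dt^2+\rho^2g_S$, and
\[
 \partial_t\rho=\frac y{\rho^2q},\qquad
 \partial_t^2\rho=\frac1{\rho q}\,\partial_y\Bigl(\frac y{\rho^2q}\Bigr).
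\]
These expressions involve $q$ only through $q$ and $yq'$. So $\rho$, as a
function of $t$, is $O(\delta)$-close to $\cosh t$ in $C^2$. On each side
$\pm y\ge y_0$ it is a translate of $\cosh t$ by $O(\delta)$. We use $t$ as
the collar coordinate, and remove the two translations by a $C^\infty$-small
change of coordinate in $y_0<|y|<2y_0$.

This gives a metric isometric to $g_q$ and $O(\delta)$-close to $g_0$ in
$C^2$. It depends continuously on $q$ in the $C^\infty$ topology. The same
bound holds along the segment from $q_0$ to $q$, so all these metrics are
negatively curved. For $g_x$ we may take $\delta=O(\eps)+O(T^Jr^{2\eps})$.

\medskip\paragraph{The finite-rank limit.}
We prove Proposition~\ref{reduction}(a). The exponent $b>0$ may decrease from
line to line, and $C_0$ denotes an absolute constant.

\emph{Step 1: dyadic pieces.}
Write $h=\sum h_i$, using a dyadic partition of unity on $E\ne0$. Each $h_i$
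lives on one component of $\Qout$, where $E$ has a fixed sign and
$|E|\asymp\delta_i\le Cr$. Put $\varpi_i=\min(\delta_i/r^2,r^2/\delta_i)$, so
that $\delta_i\ge r^2\varpi_i$. By \eqref{Iphi} and \eqref{Ibound},
\[
 |(E\partial_E)^nh_i|\le C_nT^Jr^{2\kappa_0}\varpi_i^{n_0}.
\]
Subtract the $h_i$ from the reference action one at a time. This gives
$\cA=\sum\cA_i$, where $\cA_i$ is the difference of two scattering operators
that agree outside the support of $h_i$. By \eqref{variation},
\[
 \cA_i=\cV(\cP_i),\qquad \cP_i=\int_0^1h_i\,\cS_{i,\theta}\,d\theta .
\]
All intermediate passages satisfy \eqref{logs}, with the additional error
$O(T^Jr^{2\eps})$.

\emph{Step 2: smooth test forms.}
Write $u=u_0+dc\wedge u_1$, where $u_0,u_1$ contain no $dc$. Then
\[
 \cS u=e^{-s\ell}\Bigl(\varphi_{-\tau}^*u_0
 +dc\wedge\varphi_{-\tau}^*\bigl(u_1-\tau'\iota_{X_S}u_0\bigr)\Bigr).
\]
The largest term has size $|\tau'e^{\tau-s\ell}|$. It occurs only in degree
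two, and it comes from the coefficient of $\alpha_S\wedge\vartheta_-$ in
$u_0$. All other terms are smaller by a factor $O(\delta_i)$. The geodesic
flow of $S$ is exponentially mixing for $C^1$ functions \cite{Ratner}. So,
after pairing with a test form, we may replace this coefficient by its mean.
We may also set $c=1$ in both forms and insert \eqref{logs}. Each replacement
has relative error $O(r^b)$.

Let $P_i$ be $e_\sigma\otimes e_{\sigma'}^*$ times
\begin{equation}\label{vi}
 \kappa_0e^{\tau_0-s\ell_0}\int h_i\,|E|^{-\kappa}\frac{dE}E
 =O\bigl(T^J\varpi_i^{n_0-2}\delta_i^{\kappa_0\RE s}\bigr),
\end{equation}
where $\sigma'$ and $\sigma$ are the sides of entrance and exit. On $\Omega$
we have shown that
\[
 |\langle(\cP_i-P_i)u,u'\rangle|\le Cr^b\varpi_i\|u\|_{C^1}\|u'\|_{C^1}.
\]
Since $\cV$ involves two derivatives,
\begin{equation}\label{weak}
 |\langle(\cA_i-\cV(P_i))u,u'\rangle|
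 \le Cr^b\varpi_i\|u\|_{C^3}\|u'\|_{C^3}.
\end{equation}

The sum $P=\sum P_i$ has a matrix $v=O(T^Jr^{\RE s})$. For $|s|\le T^{-3}$,
removing the cutoff $\psi_0$ changes $v$ by $O(r)$. By \eqref{moments} we may
subtract from $(t^2-E)_+^{1/2}$ its Taylor polynomial of degree one in $E$.
For $1<\RE\kappa<2$ this gives
\begin{align*}
 \int_0^\infty\cI(E)|E|^{-\kappa}\frac{dE}E
 &=\mathrm B(-\kappa,\tfrac32)\int\phi(t)t^{1-2\kappa}\,dt,\\
 \int_{-\infty}^0\cI(E)|E|^{-\kappa}\frac{dE}E
 &=-\mathrm B(-\kappa,\kappa-\tfrac12)\int\phi(t)t^{1-2\kappa}\,dt .
\end{align*}
By the reflection formula, the second coefficient is the first times
$-1/\cos\pi\kappa$. Comparing with \eqref{Vw}, \eqref{xr} and \eqref{Iphi}, we
find $v=x_rV_w+O(r)$.

\emph{Step 3: Fourier decay.}
Let $\cT$ be one of the two operators in $\cA_i$, cut off to
$|E|\asymp\delta=\delta_i$. Its $L^2$ norm is $O(\delta^{-C_0})$. Localize it
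between small charts of $\Qin$ and $\Qout$, with coordinates $(E,z_-,z_+,t)$
and $(E,z_-',z_+',t')$. Here $z_\mp$ are the backward and forward endpoints of
the geodesic in the universal cover of $S$, and $t$ is the time along it.

The passages between two charts are labelled by
$O(e^\tau)=O(\delta^{-2})$ elements of $\pi_1(S)$. For a fixed label, we
parametrize them by $(z_-,t)$ and $(z_+',t')$, in the manner of
Rugh \cite{Rugh}. The maps $z_-\mapsto z_-'$ and $z_+'\mapsto z_+$ are
M\"obius contractions, with all derivatives $O(e^{-\tau})=O(\delta)$. The
quantity $\tau-t'+t$ is a function of $(z_-,z_+')$ with bounded derivatives of
positive order. By \eqref{logs}, $E$ is a function of $\tau$ with all
derivatives $O(\delta)$.

Let $\xi$ and $\xi'$ be the Fourier variables on $\Qout$ and $\Qin$. Call
$\xi$ \emph{good} if it lies in a fixed small cone about the annihilator of
$\partial_{z_+'},\partial_{t'}$. Call $\xi'$ good if it lies in such a cone
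about the annihilator of $\partial_{z_-},\partial_t$. Other frequencies are
\emph{bad}. At $E=0$ these annihilators are $E_u^*$ and $E_s^*$.

The Fourier transform $\hat\cT(\xi,\xi')$ of the kernel is a sum of
oscillatory integrals in $(z_-,t,z_+',t')$. It is $O(\delta^{-C_0})$.
Integration by parts in $(z_+',t')$, or in $(z_-,t)$, gives for every $n$
\begin{equation}\label{decay}
 |\hat\cT(\xi,\xi')|\le C_n\delta^{-C_0}
 \begin{cases}
  \langle\xi\rangle^{-n}&\text{if $\xi$ is bad and }|\xi|\ge C\delta|\xi'|,\\
  \langle\xi'\rangle^{-n}&\text{if $\xi'$ is bad and }|\xi'|\ge C\delta|\xi|.
 \end{cases}
\end{equation}

\emph{Step 4: operator norms.}
We follow the cone argument of Baladi--Tsujii \cite{BT}. By (R3), the norm of
$\cT\mathsf E':\cH^j\to\cH^j_\cQ$ is bounded by a constant times the sum, over
pairs of charts, of the $L^2$ norms of the operators with kernels
\[
 \langle\xi\rangle^{j\mp N}\,\hat\cT(\xi,\xi')\,\langle\xi'\rangle^{-j\mp N}.
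\]
In each weight the upper sign is used for good frequencies. We divide
frequency space into dyadic blocks $\langle\xi\rangle\asymp k$,
$\langle\xi'\rangle\asymp k'$, and each block by type.

Consider first the blocks with $\max(k,k')\ge\delta^{-1/2}$. By symmetry,
assume that $k\ge k'$. There are three cases.
\begin{itemize}
\item If $\xi$ is bad, \eqref{decay} gives arbitrarily fast decay in $k$.
\item If $\xi$ is good, and either $\xi'$ is good or $k'\ge C\delta k$, the
weighted kernel is $O(\delta^{-C_0}k^{1-N}k'^{-5})$. We use the
Hilbert--Schmidt norm.
\item Otherwise $k'\le C\delta k$ and the weight is $O((k'/k)^{N-1})$. We use
the $L^2$ bound for $\cT$ and Schur's test over the blocks.
\end{itemize}
For $N$ larger than an absolute constant, these blocks contribute $O(\delta)$
in total. The kernel of $\cV(P_i)$ is a sum of products of currents conormal
to $E=0$, each with a Fourier transform of at most quadratic growth. It decays
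rapidly in each bad variable, and the same blocks contribute $O(T^J\delta)$.

On the remaining blocks, the size conditions in \eqref{decay} hold
automatically outside a bounded set of the variable concerned. So the Fourier
kernel of $\cA_i-\cV(P_i)$ is $O((r^2\varpi_i)^{-C_0})$ times an arbitrary
negative power of each bad frequency. By \eqref{weak} it is also
$O(r^b\varpi_i(kk')^3)$. Take a geometric mean of these two bounds, giving the
first a small exponent, and then take $n$ large. The weighted kernel becomes
$O(r^{b/2}\varpi_i^{1/2}(kk')^{-3})$, which is square integrable.

Summing over $i$, we obtain
\[
 \|(\cA-\cV(P))\mathsf E'\|_{\cH^j\to\cH^j_\cQ}=O(r^b).
\]
The series converges uniformly on $\Omega$, so its sum is holomorphic. By (R3)
and the resolvent identity, the resolvents of the reference flow and of
$g_{q_\eps}$ differ by $O(r)$ as maps $\cH^j\to\cH^{j-1}$. The operator
$\cV(P)\mathsf E'$ has norm $O(T^J)$ from $\cH^{-1}$ to $\cH^1_\cQ$. Hence
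$K=K^\infty+O(r^b)$.

\emph{Step 5: dependence on $x$.}
By \eqref{variation}, $\partial_x\cA$ is a sum of dyadic terms
$\cV(\dot h_i\cS_{g_x})$ and $-\cV(\dot h_i\cS_\rf)$. Here $-\dot h_i$ is a
dyadic piece of the $x$-derivative of the corresponding action, and it obeys
the bounds of Step~1. The terms supported in $E\le-2r$ cancel in pairs. The
remaining reference terms have $\varpi_i\asymp r$, so their coefficients
\eqref{vi} are $O(r)$.

Step~2 applies to each term. By the formula preceding \eqref{variation}, each
term is a sum of operators of the type treated in Step~3, one of them followed
by $\mathcal L_{X_S}$. So Step~4 applies with the loss of one derivative.
Finally, the $x$-derivative of the reference resolvent is $O(r)$ as a map
$\cH^1\to\cH^0$. This proves the Lipschitz bound.

\medskip\paragraph{The multiplicities.}
We prove Proposition~\ref{reduction}(b). Let $\mathcal G$ be the transfer
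operator of the first passage from $\Qout$ to $\Qin$. It is the same for $g_x$
and for the reference flow. Indeed, the two flows agree outside the collar and
have the same passages through it when $|E|\ge E_0$. For large $\RE s$ we have
$\cR=\mathcal G(1-\cS\mathcal G)^{-1}$ on bounded measurable forms, for either
flow. Therefore
\begin{equation}\label{identity}
 \cR_{g_x}=\cR_\rf(1-K)^{-1}.
\end{equation}

We take $s_1$ so large that this holds near $s_1$, and that $K$ preserves
$C^{N+2}$ forms there. By part (a), the Neumann series also converges on
$\cH^0_\cQ$ near $s_1$, and its terms are the same. On the connected set
$\Omega$, $K$ is a finite-rank operator plus a small one. So $(1-K)^{-1}$ is
meromorphic there, and \eqref{identity} continues to $\Omega$ on smooth forms.

Fix $s_0\in\Omega$. For a meromorphic family $G(s)$, let $\mathcal N(G)$ be
the space of polar parts at $s_0$ of $G(s)u(s)$. Here $u$ ranges over
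polynomials whose coefficients are smooth forms on $\Qout$ supported in
$|E|<E_0/2$. Such forms are dense in $\cH^0_\cQ$, so
$\dim\mathcal N((1-K)^{-1})$ is the Gohberg--Sigal multiplicity \cite{GS}.

By \eqref{identity}, the holomorphic family $\cR_\rf$ maps
$\mathcal N((1-K)^{-1})$ onto $\mathcal N(\cR_{g_x})$. This map is injective,
because $(1-K)^{-1}=1+\cA\cR_\rf(1-K)^{-1}$. It remains to identify
$\dim\mathcal N(\cR_{g_x})$ with the resonance multiplicity.

Let $R$ be the resolvent of $g_x$. The polar part of $R(s)\mathsf Eu(s)$ has
the form
\[
 \sum_{n\ge0}\frac{(-L-s_0)^nu_0}{(s-s_0)^{n+1}},
\]
where $u_0$ is a generalized resonant state. The states $u_0$ obtained in this
way form an $L$-invariant subspace. If it were proper, its annihilator would
contain a coresonant state. That state would vanish on an open part of the
outgoing flow box, contrary to (R4). So every $u_0$ occurs.

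If $u_0\ne0$, the leading coefficient of the polar part is a resonant state.
By (R4) it does not vanish on the incoming flow box, so $\mathsf E'$ does not
annihilate it. By \eqref{section}, $\mathcal N(\cR_{g_x})$ is therefore
isomorphic to the space of generalized resonant states at $s_0$. This
completes the proof of Proposition~\ref{reduction}.

\end{document}
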